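\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\di}[1]{\,\mathrm{d}#1}
\newcommand{\none}[1]{\lVert #1\rVert_{\PW_\pi^1}}
\newcommand{\ntwo}[1]{\lVert #1\rVert_{\PW_\pi^2}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{Divergence of Sampling-Based System Approximation:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Boche and M\"onich: for every real
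complete interpolating sequence there is a stable linear time-invariant (LTI) system whose
sampling-based approximation diverges for some signal in the Paley--Wiener space
$\PW_\pi^1$, however much oversampling is used. We compare the sum of the reconstruction
functions with a low-pass filtered rectangular pulse. Their samples differ by a bounded
amount in $l^2$, and this reduces the theorem to the growth of the Dirichlet kernel. We also
prove the companion convergence theorem for general measurement functionals by a direct
construction. Further, we show that a conjecture of Boche and M\"onich on the growth of the
kernels holds inside the band and fails at its edges.
\end{abstract}

\section{Introduction}

A digital implementation of an analog system has to compute the system output from samples of
the input. For a bandlimited signal $f$ and a stable LTI system $T$, the natural method is to
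apply $T$ to a truncated sampling series of $f$. This works for signals of finite energy. For
signals whose spectrum is only integrable, it can fail.

For equidistant sampling the failure was shown in \cite{bm10}. It was extended to all complete
interpolating sequences in \cite{bm11}, where it was conjectured that oversampling is no
remedy. Boche and M\"onich proved this conjecture in \cite[Theorem~2]{bm14}; see also
\cite{bm14nogo} and the survey \cite{bp15}. The difficult step is to show that the sums
$\sum_{|k|\le N}\phi_k$ of the reconstruction functions are unbounded in $\PW_\pi^1$. In
\cite{bm14} this is obtained from two lemmas of Szarek \cite{szarek80}, whose hypotheses are
verified with the Riesz basis property and the inequalities of Hausdorff--Young and
Plancherel--P\'olya.

In this paper we replace all of these by one observation. The samples of
$\sum_{|k|\le N}\phi_k$ are those of a rectangular pulse. If this pulse is passed through the
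ideal low-pass filter, its samples change only by the ringing at the two edges, and the energy
of the ringing is bounded independently of the length of the pulse. Hence the spectrum of
$\sum_{|k|\le N}\phi_k$ is a Dirichlet kernel, up to an error that is bounded in $L^2$. Apart
from basic Fourier analysis, the proof needs only the closed graph theorem and the
Banach--Steinhaus theorem. The two applications of the latter are taken over from \cite{bm14}.

Comparing a nonharmonic Fourier expansion with the ordinary one is a classical idea, known as
equiconvergence, and our Lemma~\ref{lem:main} is a dual form of such a statement. See Levinson
\cite{levinson40}, Duffin and Schaeffer \cite{ds52}, Sedletskii \cite{sedletskii72}, Young
\cite[Chap.~4]{young01}, and, for general Riesz bases of exponentials, Hru\v{s}\v{c}\"ev,
Nikol'skii, and Pavlov \cite{hnp81}. We claim no novelty for this phenomenon, and we use none
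of these theorems. Our contribution is to derive the required estimate in a few lines from the
definition of a complete interpolating sequence, with no information about its generating
function.

The paper is organized as follows. Section~\ref{sec:notation} fixes the notation, and
Section~\ref{sec:sampling} contains the complete proof of the main theorem. The remaining two
sections are supplements. In Section~\ref{sec:general} we give a direct proof of the
convergence theorem of \cite{bm14} for general measurement functionals. In
Section~\ref{sec:subseq} we treat bandpass signals and subsequences, and decide Conjecture~3 of
\cite{bm14}.

\section{Notation}\label{sec:notation}

For $p\in\{1,2\}$ and $-\pi\le\sigma_1<\sigma_2\le\pi$, the Paley--Wiener space
$\PW_{[\sigma_1,\sigma_2]}^p$ is the Banach space of all functions
\[
  f(t)=\frac1{2\pi}\int_{\sigma_1}^{\sigma_2}\hat f(\omega)\e^{\iu\omega t}\di\omega,
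  \qquad \hat f\in L^p[\sigma_1,\sigma_2],
\]
with the norm $(\frac1{2\pi}\int|\hat f|^p)^{1/p}$. We write $\PW_\sigma^p$ if the interval is
$[-\sigma,\sigma]$. By the Cauchy--Schwarz inequality, every $f\in\PW_\pi^2$ satisfies
\begin{equation}\label{eq:norms}
  \sup_{t\in\R}|f(t)|\le\none{f}\le\ntwo{f}
  \qquad\text{and}\qquad
  \sup_{t\in\R}|f'(t)|\le\pi\ntwo{f}.
\end{equation}
The function $\sinc(t)=\sin(\pi t)/(\pi t)$ is the impulse response of the ideal low-pass
filter; its Fourier transform is the indicator function $\mathbf 1_{[-\pi,\pi]}$.

A stable LTI system is a bounded linear operator $T\colon\PW_\pi^1\to\PW_\pi^1$ that commutes
with translations. These are exactly the operators
\begin{equation}\label{eq:lti}
  (Tf)(t)=\frac1{2\pi}\int_{-\pi}^{\pi}\hat h_T(\omega)\hat f(\omega)\e^{\iu\omega t}\di\omega,
  \qquad \hat h_T\in L^\infty[-\pi,\pi],
\end{equation}
and $\lVert T\rVert=\lVert\hat h_T\rVert_\infty$ \cite{bm10}.

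We use the Banach--Steinhaus theorem in the following form \cite[Theorem~5.8]{rudin87}: if a
sequence of continuous linear functionals on a Banach space has unbounded norms, then it is
unbounded at every point of a dense $G_\delta$ set.

\section{Sampling-Based Measurements}\label{sec:sampling}

\subsection{Basics of Complete Interpolating Sequences}

\begin{definition}
A strictly increasing sequence $\{t_k\}_{k\in\Z}\subset\R$ is a \emph{complete interpolating
sequence} for $\PW_\pi^2$ if for each $\{c_k\}_{k\in\Z}\in l^2$ there is a unique
$g\in\PW_\pi^2$ with $g(t_k)=c_k$, $k\in\Z$. The \emph{reconstruction function} $\phi_k$ is the
element of $\PW_\pi^2$ with $\phi_k(t_l)=\delta_{kl}$, $l\in\Z$.
\end{definition}

We need two standard consequences of the definition. Since point evaluations are continuous,
the linear map $\{c_k\}\mapsto g$ has a closed graph and is therefore bounded. Thus there is a
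constant $B$ such that
\begin{equation}\label{eq:sampling}
  \ntwo{g}\le B\Bigl(\sum_{k\in\Z}|g(t_k)|^2\Bigr)^{1/2}\qquad\text{for all }g\in\PW_\pi^2 .
\end{equation}
In particular, $|\phi_k'|\le\pi B$ by \eqref{eq:norms}. As $\phi_k(t_k)=1$ and
$\phi_k(t_{k+1})=0$, consecutive sampling points are at least $\delta=1/(\pi B)$ apart, so that
\begin{equation}\label{eq:sep}
  |t_k-t_l|\ge\delta|k-l|\qquad\text{for all }k,l\in\Z .
\end{equation}

\subsection{Divergence of the System Approximation Process}

The main theorem is the following.

\begin{theorem}[Boche and M\"onich {\cite[Theorem~2]{bm14}}]\label{th:main}
Let $\{t_k\}_{k\in\Z}$ be a complete interpolating sequence for $\PW_\pi^2$ with reconstruction
functions $\phi_k$, and let $t\in\R$. There is a stable LTI system $T_*$ with the following
property: for each $0<\sigma<\pi$, some signal $f_*\in\PW_\sigma^1$ satisfies
\[
  \limsup_{N\to\infty}\Bigl|\sum_{k=-N}^{N}f_*(t_k)(T_*\phi_k)(t)\Bigr|=\infty .
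\]
\end{theorem}

For the proof we need one lemma.

\begin{lemma}\label{lem:main}
The functions
\[
  G_N(s)=\sum_{k=-N}^{N}\phi_k(s)
  \qquad\text{and}\qquad
  u_N(s)=\int_{t_{-N}}^{t_{N+1}}\sinc(s-\tau)\di\tau
\]
satisfy $\sup_{N\in\N}\ntwo{u_N-G_N}<\infty$. Consequently,
$\lim_{N\to\infty}\none{G_N}=\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let
\[
  r(x)=\int_{-\infty}^{x}\sinc(y)\di y-\mathbf 1_{[0,\infty)}(x)
\]
be the deviation of the low-pass step response from the unit step. Since $\sinc$ is even and
has improper integral $1$, we have $|r(x)|=|\int_{|x|}^\infty\sinc(y)\di y|$. An integration by
parts bounds this by $2/(\pi^2|x|)$, and $r$ is bounded near $0$. Hence
$|r(x)|\le C_1/(1+|x|)$ on $\R$.

Put $a=t_{-N}$ and $b=t_{N+1}$. The function $u_N=\mathbf 1_{[a,b)}*\sinc$ belongs to
$\PW_\pi^2$, and
\[
  u_N(s)=\int_{s-b}^{s-a}\sinc(y)\di y=\mathbf 1_{[a,b)}(s)+r(s-a)-r(s-b).
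\]
On the other hand, $G_N(t_k)=\mathbf 1_{[a,b)}(t_k)$ for all $k\in\Z$. Therefore
\[
  (u_N-G_N)(t_k)=r(t_k-t_{-N})-r(t_k-t_{N+1}),
\]
and \eqref{eq:sampling} and \eqref{eq:sep} give
\begin{equation}\label{eq:compare}
  \ntwo{u_N-G_N}\le 2BC_1\Bigl(\sum_{j\in\Z}\frac1{(1+\delta|j|)^2}\Bigr)^{1/2}=:C_2 .
\end{equation}
This is the first assertion. For $|\omega|\le\pi$ we have
$\hat u_N(\omega)=\int_a^b\e^{-\iu\omega\tau}\di\tau$, which has modulus
$|2\sin((b-a)\omega/2)/\omega|$. Thus, by \eqref{eq:norms} and \eqref{eq:compare},
\[
  \none{G_N}\ge\none{u_N}-C_2=\frac2\pi\int_0^{\pi(b-a)/2}\frac{|\sin x|}{x}\di x-C_2 .
\]
The right-hand side tends to infinity, because $b-a\ge(2N+1)\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:lti}, the functional $\hat h_T\mapsto(TG_N)(t)$ on $L^\infty[-\pi,\pi]$ has norm
$\none{G_N}$. Lemma~\ref{lem:main} and the Banach--Steinhaus theorem therefore yield a stable
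LTI system $T_*$ with
\begin{equation}\label{eq:Tstar}
  \sup_{N\in\N}|(T_*G_N)(t)|=\infty .
\end{equation}
Now let $0<\sigma<\pi$, and consider on $\PW_\sigma^1$ the continuous functionals
\[
  \Lambda_Nf=\sum_{k=-N}^{N}f(t_k)(T_*\phi_k)(t).
\]
For $0<\epsilon<\sigma$, the signal $f_\epsilon(s)=\sinc(\epsilon s/\pi)$ has the spectrum
$(\pi/\epsilon)\mathbf 1_{[-\epsilon,\epsilon]}$, and hence norm $1$ in $\PW_\sigma^1$. Since
$f_\epsilon(t_k)\to1$ as $\epsilon\to0$, we obtain
\[
  \lVert\Lambda_N\rVert\ge\lim_{\epsilon\to0}|\Lambda_Nf_\epsilon|=|(T_*G_N)(t)| .
\]
By \eqref{eq:Tstar} these norms are unbounded, and a second application of the
Banach--Steinhaus theorem yields $f_*$.
\end{proof}

\begin{remark}
The functional $\hat h_T\mapsto(TG_N)(t)$ has the same norm on $C[-\pi,\pi]$. So, as in
\cite{bm14}, the transfer function of $T_*$ can be chosen continuous.
\end{remark}

\section{General Measurement Functionals and Oversampling}\label{sec:general}

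Boche and M\"onich also showed that convergence can be restored if the point evaluations are
replaced by other functionals. They deduce this from a theorem of Olevskii
\cite{olevskii66a,olevskii66} on bounded orthonormal systems. We construct a suitable system
directly. The device of mixing one large function with a long block of others by a unitary
matrix is Olevskii's. In this section, inner products $\langle\cdot,\cdot\rangle$ and norms
$\lVert\cdot\rVert_1$ refer to the measure $\mathrm d\omega/(2\pi)$ on $[-\pi,\pi]$.

\begin{theorem}[Boche and M\"onich {\cite[Theorem~4]{bm14}}]\label{th:general}
Let $0<\sigma<\pi$. There are a uniformly bounded complete orthonormal system
$\{\hat\theta_k\}_{k\in\N}$ in $L^2[-\pi,\pi]$ and a constant $C_3$ such that, with
$c_k(f)=\langle\hat f,\hat\theta_k\rangle$, every stable LTI system $T$ and every
$f\in\PW_\sigma^1$ satisfy
\[
  \sup_{N\in\N}\,\sup_{t\in\R}\Bigl|\sum_{k=1}^{N}c_k(f)(T\theta_k)(t)\Bigr|
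  \le C_3\lVert T\rVert\,\lVert f\rVert_{\PW_\sigma^1}
\]
and
\[
  \lim_{N\to\infty}\,\sup_{t\in\R}\Bigl|(Tf)(t)-\sum_{k=1}^{N}c_k(f)(T\theta_k)(t)\Bigr|=0 .
\]
\end{theorem}

\begin{proof}
Let $\psi_0,\psi_1,\dots$ be the normalized Haar system of $[-\sigma,\sigma]$ in its usual
order, extended by zero. Then $|\psi_n|\le C_4\sqrt{n+1}$. The partial sum operators
$P_nF=\sum_{j\le n}\langle F,\psi_j\rangle\psi_j$ average over the intervals of partitions
whose mesh tends to zero. Hence $\lVert P_nF\rVert_1\le\lVert F\rVert_1$ and
$\lVert P_nF-F\rVert_1\to0$ for $F\in L^1[-\sigma,\sigma]$. We put $P_{-1}=0$.

Modulo $2\pi$, the rest of $[-\pi,\pi]$ is also an interval. Its normalized Haar system consists
of a function $\chi$ that is constant there and, for each $n\ge0$, of $2^n$ disjointly supported
functions $\chi_{n,l}$ with $|\chi_{n,l}|\le C_52^{n/2}$ and
$\lVert\chi_{n,l}\rVert_1\le2^{-n/2}$. For $n\ge0$ let $M=2^n+1$, $\zeta=\e^{2\pi\iu/M}$, and
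\[
  \Theta_{n,j}=\frac1{\sqrt M}\Bigl(\psi_n+\sum_{l=1}^{M-1}\zeta^{jl}\chi_{n,l}\Bigr),
  \qquad 1\le j\le M .
\]
Let $\hat\theta_1=\chi$, and let $\hat\theta_2,\hat\theta_3,\dots$ be the $\Theta_{n,j}$ in
lexicographic order. This system is orthonormal and complete, because the discrete Fourier
matrix is unitary. It is uniformly bounded, because the summands of $\Theta_{n,j}$ have disjoint
supports.

Let $f\in\PW_\sigma^1$ and $f_N=\sum_{k\le N}c_k(f)\theta_k$. We have
$\langle\hat f,\chi\rangle=0$,
$\langle\hat f,\Theta_{n,j}\rangle=M^{-1/2}\langle\hat f,\psi_n\rangle$, and
$\sum_{j=1}^M\Theta_{n,j}=M^{1/2}\psi_n$. Thus, if $\hat\theta_N=\Theta_{n,m}$, then
\[
  \hat f_N=\Bigl(1-\frac mM\Bigr)P_{n-1}\hat f+\frac mMP_n\hat f
  +\frac{\langle\hat f,\psi_n\rangle}{M}\sum_{l=1}^{M-1}\Bigl(\sum_{j=1}^{m}\zeta^{jl}\Bigr)\chi_{n,l}.
\]
The geometric sum has modulus at most $1/\sin(\pi l/M)\le M/(2\min\{l,M-l\})$. So the last term
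has $L^1$-norm at most $C_4\sqrt{n+1}\,(1+\log M)\,2^{-n/2}\lVert\hat f\rVert_1$, and the factor
in front of $\lVert\hat f\rVert_1$ tends to zero. It follows that $\none{f_N}\le C_3\none{f}$
and $\none{f-f_N}\to0$. Both assertions now follow from
$\sup_t|(Tg)(t)|\le\lVert T\rVert\none{g}$, applied to $g=f_N$ and $g=f-f_N$.
\end{proof}

\section{Subsequences and Bandpass Signals}\label{sec:subseq}

We return to pointwise sampling and consider the kernels
\[
  G_{N,\omega}=\sum_{k=-N}^{N}\e^{\iu\omega t_k}\phi_k,\qquad\omega\in[-\pi,\pi].
\]
The method of \cite{bm14} bounds only $\max_{1\le M\le N}\none{G_{M,\omega}}$ from below. It
therefore leaves open whether the approximation process could converge, for all signals and
systems, along one fixed subsequence. Conjecture~3 of \cite{bm14} states that for every complete
interpolating sequence there is a $c>0$ with
\begin{equation}\label{eq:conj}
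  \none{G_{N,\omega}}\ge c\log N
\end{equation}
for all $N\in\N$ and all $\omega\in[-\pi,\pi]$.

\subsection{Frequencies Inside the Band}

The next theorem excludes such a subsequence. It also contains the bandpass theorem
\cite[Theorem~3]{bm14}, with a system that does not depend on the band.

\begin{theorem}\label{th:band}
Let $\{t_k\}_{k\in\Z}$, $\phi_k$, and $t$ be as in Theorem~\ref{th:main}, and let
$M_1<M_2<\cdots$ be natural numbers. There is a stable LTI system $T_*$ such that, whenever
$-\pi\le\sigma_1<\sigma_2\le\pi$, some $f_*\in\PW_{[\sigma_1,\sigma_2]}^1$ satisfies
\[
  \limsup_{n\to\infty}\Bigl|\sum_{k=-M_n}^{M_n}f_*(t_k)(T_*\phi_k)(t)\Bigr|=\infty .
\]
\end{theorem}

For the proof we need a modulated version of Lemma~\ref{lem:main}.

\begin{lemma}\label{lem:mod}
Let $0<\sigma<\pi$. Uniformly in $N\in\N$ and $|\omega|\le\sigma$, we have
\[
  \none{G_{N,\omega}}=\frac4{\pi^2}\log(t_{N+1}-t_{-N})+O(1).
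\]
\end{lemma}

\begin{remark}
Together with \eqref{eq:sep} and $\none{G_{N,\omega}}\ge|G_{N,\omega}(t_0)|=1$, this proves
\eqref{eq:conj} for all $N\in\N$ and $|\omega|\le\sigma$, with a constant $c$ that depends on
$\sigma$ and the sampling sequence.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:mod}]
Let $r_\omega(x)=\int_{-\infty}^x\e^{-\iu\omega y}\sinc(y)\di y-\mathbf 1_{[0,\infty)}(x)$. The
function $\e^{-\iu\omega y}\sin(\pi y)$ has a primitive bounded by $1/(\pi-\sigma)$. By
integration by parts, the integrals of $\e^{-\iu\omega y}\sinc(y)$ over $y>x$ and over $y<-x$
are therefore $O(1/x)$ for $x>0$. The integral over $\R$ equals
\[
  \frac1{2\pi}\int_{-\infty}^{\infty}\frac{\sin((\pi+\omega)y)+\sin((\pi-\omega)y)}{y}\di y=1 .
\]
Hence $|r_\omega(x)|\le C_6/(1+|x|)$, where $C_6$ depends only on $\sigma$. With $a=t_{-N}$ and
$b=t_{N+1}$, let
\[
  u(s)=\int_a^b\e^{\iu\omega\tau}\sinc(s-\tau)\di\tau
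  =\e^{\iu\omega s}\bigl(\mathbf 1_{[a,b)}(s)+r_\omega(s-a)-r_\omega(s-b)\bigr).
\]
Since $G_{N,\omega}(t_k)=\e^{\iu\omega t_k}\mathbf 1_{[a,b)}(t_k)$, the estimate
\eqref{eq:compare} holds for $u-G_{N,\omega}$, with $C_6$ in place of $C_1$. Finally,
$\hat u(\omega_1)=\int_a^b\e^{\iu(\omega-\omega_1)\tau}\di\tau$ for $|\omega_1|\le\pi$, so that
\[
  \none{u}=\frac1\pi\sum_{\pm}\int_0^{(\pi\pm\omega)(b-a)/2}\frac{|\sin x|}{x}\di x
  =\frac4{\pi^2}\log(b-a)+O(1).
\]
Here we used that $\int_0^X|\sin x|/x\di x=\frac2\pi\log X+O(1)$ for $X$ bounded away from
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:band}]
For each rational $\omega\in(-\pi,\pi)$, Lemma~\ref{lem:mod} and the Banach--Steinhaus theorem
give a dense $G_\delta$ set of $\hat h_T\in L^\infty[-\pi,\pi]$ for which
$\sup_n|(TG_{M_n,\omega})(t)|=\infty$. By Baire's theorem these countably many sets have a
common element, which defines $T_*$. Given $\sigma_1<\sigma_2$, choose a rational
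$\omega\in(\sigma_1,\sigma_2)$. For small $\epsilon$ the signal
$\e^{\iu\omega s}f_\epsilon(s)$ has norm $1$ in $\PW_{[\sigma_1,\sigma_2]}^1$. Letting
$\epsilon\to0$ as in the proof of Theorem~\ref{th:main}, we see that $\Lambda_{M_n}$ has norm at
least $|(T_*G_{M_n,\omega})(t)|$ on this space. The Banach--Steinhaus theorem yields $f_*$.
\end{proof}

\subsection{Frequencies at the Band Edge}

At $\omega=\pm\pi$ the conjectured bound \eqref{eq:conj} is false.

\begin{proposition}\label{prop:edge}
There are a complete interpolating sequence for $\PW_\pi^2$ and natural numbers
$N_j\to\infty$ such that $\none{G_{N_j,\pm\pi}}=O(\sqrt{\log N_j})$.
\end{proposition}

For the proof we use Kadec's theorem \cite[Chaps.~1 and~4]{young01}: a real sequence with
$\sup_k|t_k-k|<1/4$ is a complete interpolating sequence for $\PW_\pi^2$. Trapezoidal test
signals like the ones below were used for divergence results in \cite{bf14,bm15}. Here we place
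sampling points at their zeros.

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
For $n\ge4$ let $w_l=\min\{1,\max\{0,101-|l|/n\}\}$, $l\in\Z$, and
\[
  v_n(s)=\sum_l(-1)^lw_l\sinc(s-l)=\frac{\sin(\pi s)}{\pi}F(s),
  \qquad F(s)=\sum_l\frac{w_l}{s-l}.
\]
The function $v_n$ is even. Since
$w_l=101\bigl(1-\frac{|l|}{101n}\bigr)_+-100\bigl(1-\frac{|l|}{100n}\bigr)_+$, its spectrum is
a combination of two shifted Fej\'er kernels, and $\none{v_n}\le201$. For an integer $k$ with
$100n<k<101n$ we have
\[
  F\bigl(k-\tfrac15\bigr)
  =-5w_k+\sum_{m\ge1}\Bigl(\frac{w_{k-m}}{m-1/5}-\frac{w_{k+m}}{m+1/5}\Bigr)
  \ge-5+\sum_{m=n}^{200n}\frac1m\ge-5+\log200>0 ,
\]
because $w_{k-m}\ge w_{k+m}$ for all $m\ge1$, while $w_{k-m}=1$ and $w_{k+m}=0$ for
$n\le m\le200n$. As $F(s)\to-\infty$ for $s\uparrow k$, the function $v_n$ has a zero
$z_{n,k}\in(k-\frac15,k)$.

Let $n_1=4$, $n_{j+1}=2^{n_j}$, and $N_j=100n_j$. We call $\{k:100n_j<|k|<101n_j\}$ the $j$th
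block. For positive $k$ in this block put $t_{\pm k}=\pm z_{n_j,k}$, and for $k$ in no block put
$t_k=k$. Kadec's theorem applies to this sequence. For $j\ge2$ consider the samples
$d_k=(G_{N_j,\pm\pi}-v_{n_j})(t_k)$. By construction, $d_k=0$ if $k$ lies in the $j$th block or
in no block. The earlier blocks contain fewer than $202n_{j-1}$ indices, and there
$|d_k|\le202$. In the later blocks we have $|k|>100n_{j+1}\ge100n_j^2$, and hence
$|t_k-l|\ge|k|/2$ for $|l|<101n_j$. Thus $|d_k|=|v_{n_j}(t_k)|\le130n_j/|k|$ there, and these
indices contribute $O(n_j^2/n_{j+1})=O(1)$ to $\sum_k|d_k|^2$. From \eqref{eq:norms} and
\eqref{eq:sampling} we conclude that
\[
  \none{G_{N_j,\pm\pi}}\le201+O(\sqrt{n_{j-1}})=O(\sqrt{\log N_j}). \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bf14}
Boche, H., Farrell, B.: Strong divergence of reconstruction procedures for the Paley--Wiener
space $\PW_\pi^1$ and the Hardy space $\mathcal H^1$. arXiv:1404.4400 (2014)

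\bibitem{bm10}
Boche, H., M\"onich, U.J.: Sampling-type representations of signals and systems. Sampling Theory
in Signal and Image Processing \textbf{9}(1--3), 119--153 (2010)

\bibitem{bm11}
Boche, H., M\"onich, U.J.: Sampling of deterministic signals and systems. IEEE Transactions on
Signal Processing \textbf{59}(5), 2101--2111 (2011)

\bibitem{bm14}
Boche, H., M\"onich, U.J.: Signal and system approximation from general measurements.
arXiv:1402.1092 (2014)

\bibitem{bm14nogo}
Boche, H., M\"onich, U.J.: No-go theorem for sampling-based signal processing. In: Proceedings
of IEEE ICASSP 2014, pp.~56--60 (2014)

\bibitem{bm15}
Boche, H., M\"onich, U.J.: Strong divergence for system approximations. arXiv:1505.03057 (2015)

\bibitem{bp15}
Boche, H., Pohl, V.: System approximations and generalized measurements in modern sampling
theory. In: Pfander, G. (ed.) Sampling Theory, a Renaissance. Birkh\"auser (2015).
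arXiv:1410.5872

\bibitem{ds52}
Duffin, R.J., Schaeffer, A.C.: A class of nonharmonic Fourier series. Transactions of the
American Mathematical Society \textbf{72}, 341--366 (1952)

\bibitem{hnp81}
Hru\v{s}\v{c}\"ev, S.V., Nikol'skii, N.K., Pavlov, B.S.: Unconditional bases of exponentials and
of reproducing kernels. In: Complex Analysis and Spectral Theory, Lecture Notes in Mathematics,
vol.~864, pp.~214--335. Springer (1981)

\bibitem{levinson40}
Levinson, N.: Gap and Density Theorems. American Mathematical Society (1940)

\bibitem{olevskii66a}
Olevskii, A.M.: Fourier series of continuous functions with respect to bounded orthonormal
systems. Izv. Akad. Nauk SSSR Ser. Mat. \textbf{30}(2), 387--432 (1966)

\bibitem{olevskii66}
Olevskii, A.M.: An orthonormal system and its applications. Mat. Sb. (N.S.) \textbf{71}(113),
297--336 (1966)

\bibitem{rudin87}
Rudin, W.: Real and Complex Analysis, 3rd edn. McGraw-Hill (1987)

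\bibitem{sedletskii72}
Sedletskii, A.M.: On biorthogonal expansions in exponential functions. Mathematics of the
USSR-Izvestiya \textbf{6}(3), 579--586 (1972)

\bibitem{szarek80}
Szarek, S.J.: Nonexistence of Besselian basis in $C(S)$. Journal of Functional Analysis
\textbf{37}, 56--67 (1980)

\bibitem{young01}
Young, R.M.: An Introduction to Nonharmonic Fourier Series. Academic Press (2001)

\end{thebibliography}
\end{document}
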